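\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}
\newtheorem{statement}{Statement}

\begin{document}
\begin{frontmatter}

\title{Necessary and Sufficient Conditions for Adiabatic and Exact Transparency of Multilevel Atomic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study short pulses in a medium of atoms with any number $N$ of chainwise coupled levels, arbitrary dipole moments, and an arbitrary distribution of the fields over the transitions. Conditions that are both necessary and sufficient for adiabatic transparency are obtained as linear sum rules for the detunings. For one field the number of regimes is a Catalan number, and for five levels and any number of fields there are exactly five regimes. For analytic pulses that keep the transparent state nondegenerate, we prove from the full Maxwell--Schr\"odinger equations that the distortion is at most of order $qx/\Omega_0^2T$, and we bound the error of the first-order propagation equations. Finally, among chains without degenerate two-photon resonances, we find all those that, prepared in one bare level, transmit arbitrary pulses unchanged over any distance.
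\end{abstract}
\end{frontmatter}

\section{Introduction}

A resonant medium does not act on light when its atoms occupy a dressed state with no dipole moment at the frequencies of the fields. The best known example is the dark state responsible for electromagnetically induced transparency \cite{FIM}. It has an analogue in every chain with an odd number of levels \cite{SBOR}. If one field drives several transitions, their dipole moments may also cancel each other.

Grigoryan, Chaltykyan, Gazazyan, Hovhannisyan and Tikhova \cite{G12} treated both mechanisms by looking for a quasienergy that stays equal to one of the detunings. They obtained necessary conditions, whose sufficiency has to be tested case by case, and listed six regimes for five levels. Their limits on the propagation length are also necessary conditions, derived from the first nonadiabatic correction. The same approximation underlies later work on five-level media \cite{G15} and the theory of adiabatons \cite{GHE,FM}. Higher corrections for the $\Lambda$-system were discussed in \cite{LD}. We know of no proof that the exact solution follows these approximate equations on the length scale where the pulses are reshaped.

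For a single field the algebraic part of the problem has recently been studied in matrix theory. Shapiro \cite{Sh} and Faust \cite{Fa} showed that, for pairwise distinct diagonal elements, a constant eigenvalue must belong to the central level and is characterized by a mirror relation between the two halves of the chain. For repeated diagonal elements, that is, at multiphoton resonances, Faust found the dimension of the set of solutions but left their classification aside. His proof removes a resonant level and merges its two neighbours, and we use this step below.

The purpose of this work is to replace the necessary conditions of \cite{G12} by complete ones. Section 2 gives all transparent states in closed form, for any resonances and any number of fields. Section 3 gives a sufficient condition on the propagation length, and Section 4 illustrates it. Section 5 determines when no restriction on the length or on adiabaticity is needed.

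\section{Formalism}

Relaxation and inhomogeneous broadening are neglected. There are $m$ fields, with amplitudes $E_j=\sqrt{I_j}\,e^{i\varphi_j}$ in frequency units. The transition $k\to k+1$ is driven by the field $j_k$ and has relative dipole moment $g_k>0$. We put $s_k=1$ if level $k+1$ lies above level $k$, and $s_k=-1$ otherwise. The Hamiltonian is
\begin{equation}\label{H}
H=\sum_{k=1}^{N}\delta_{k-1}|k\rangle\langle k|-\sum_{k=1}^{N-1}\big(\Omega_k|k+1\rangle\langle k|+\mathrm{h.c.}\big).
\end{equation}
Here $\delta_k$ are the multiphoton detunings ($\delta_0=0$), and $\Omega_k$ equals $g_kE_{j_k}$ for $s_k=1$ and $g_kE_{j_k}^*$ for $s_k=-1$. With the retarded time $t$ and propagation constants $q_j>0$, the Maxwell--Schr\"odinger equations read
\begin{equation}\label{MS}
i\partial_t\psi=H\psi,\qquad \partial_xE_j=-iq_j\langle\partial H/\partial E_j^*\rangle .
\end{equation}

When no field vanishes, all quasienergies $\lambda$ are simple, and $\langle\partial H/\partial E_j^*\rangle=\partial\lambda/\partial E_j^*$ in a dressed state. We call the state \emph{transparent} if these quantities vanish for all $j$ throughout some open ball of such amplitudes. Then $\lambda$ is constant, and the polynomial $\det(H-\lambda)$ vanishes for all fields. Conversely, every such constant root gives a transparent state.

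To describe the constant roots, introduce shifted detunings and weights
\begin{equation}\label{mu}
\Delta_k=\delta_{k-1}-\lambda,\qquad \mu_1=1,\qquad \mu_{k+1}=\frac{1}{|\Omega_k|^2\mu_k}.
\end{equation}
A \emph{profile} (a Dyck path \cite{St}) is a sequence of nonnegative integer heights $h_0,\dots,h_{N+1}$ with $h_0=h_{N+1}=0$ and $|h_{k+1}-h_k|=1$. Profiles exist only for odd $N$. Two levels of the same positive height belong to the same \emph{group} if the profile does not fall below this height between them. Levels of height zero belong to no group.

\begin{statement}
A number $\lambda$ is the quasienergy of a transparent state if and only if there is a profile for which
\begin{equation}\label{rule}
\sum_{k\in\mathcal G}\mu_k\Delta_k=0\quad\text{for every group }\mathcal G,
\end{equation}
identically in the intensities. The levels of height zero are then empty.
\end{statement}

Each $\mu_k$ is a positive constant times a product of integer powers of the $I_j$, and different products are linearly independent. Thus (\ref{rule}) means that, within each group, the terms containing the same product add up to zero. These are linear equations for the detunings.

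To prove the statement, remove the phases of the $\Omega_k$ by a diagonal unitary transformation. Divide all fields by $\xi>0$, keeping the weights of the original fields. The eigenvalue equation becomes $\xi\Delta_kb_k=|\Omega_{k-1}|b_{k-1}+|\Omega_k|b_{k+1}$. Substituting $b_k=(-1)^{\lfloor(k-1)/2\rfloor}\sqrt{\mu_k}\,y_k$ gives
\begin{equation}\label{rec}
y_{k+1}=y_{k-1}+\xi A_ky_k,\qquad y_0=0,\quad y_1=1,
\end{equation}
with $A_k=(-1)^{k+1}\mu_k\Delta_k$. So $\lambda$ is a constant root exactly when $y_{N+1}\equiv0$ in $\xi$ and the $I_j$, and (\ref{rec}) at $\xi=1$ then gives the wave function. The levels in a group have the same parity, so (\ref{rule}) reads $\sum_{\mathcal G}A_k=0$.

We prove the equivalence by induction on $N$, allowing the $A_k$ to be any rational functions of the intensities. For $N=0$ we have $y_1=1$ and no profile. For $N=1$ we have $y_2=\xi A_1$ and the single profile $0,1,0$. For $N\ge2$, a vanishing $A_k$ lets us shorten the sequence by two without changing the last value of $y$:
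\begin{itemize}
\item If $1<k<N$, then $y_{k+1}=y_{k-1}$ and $y_{k+2}=y_{k-2}+\xi(A_{k-1}+A_{k+1})y_{k-1}$. The triple $A_{k-1},0,A_{k+1}$ is replaced by $A_{k-1}+A_{k+1}$.
\item If $k=1$, then $y_2=0$ and $y_3=1$, and $A_1,A_2$ are deleted.
\item If $k=N$, then $y_{N+1}=y_{N-1}$, and $A_{N-1},A_N$ are deleted.
\end{itemize}
These are the contractions of \cite{Fa}, which the weights (\ref{mu}) turn into plain addition.

Suppose $y_{N+1}\equiv0$. Its coefficient of $\xi^N$ is $A_1\cdots A_N$, so some $A_k$ vanishes. The shortened sequence obeys the sum rules of some profile. Replace its height $h=h_{k-1}$ by the three heights $h,h+1,h$. The new peak is a group by itself, with the rule $A_k=0$. In the first case both copies of $h$ stay in the group, if any, of the merged level, and the sum over that group is unchanged. In the other two cases $h=0$. Hence the original sequence obeys the sum rules.

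Conversely, let the sum rules hold. The profile has a peak $k$, and its rule is $A_k=0$. Removing the peak gives a profile whose rules hold for the shortened sequence. By induction $y$ vanishes at all points of height zero, including $N+1$. This completes the proof.

Several consequences follow. All odd levels have positive height, and adding their sum rules gives
\begin{equation}\label{lam}
\lambda=\sum_{k\ \mathrm{odd}}\mu_k\delta_{k-1}\Big/\sum_{k\ \mathrm{odd}}\mu_k .
\end{equation}
A chain therefore has at most one transparent state, and no algebraic equation has to be solved to find it. If only one $\Delta_k$ vanishes, the profile has a single peak and the groups are $\{k,N+1-k\}$. For one field this is the mirror criterion of \cite{Sh,Fa}.

For one field and $N=2n+1$, each profile imposes $n+1$ independent equations, one for each upward step, and leaves $n$ free parameters. Different profiles give different families. Indeed, by (\ref{lam}) the $\delta_k$ determine the $\Delta_k$; the groups are the minimal supports of the linear relations among the $\Delta_k$ on the family; and the upward steps end at the first members of the groups. The number of regimes is thus the number of profiles, which is the Catalan number \cite{St}
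\begin{equation}
\frac1{n+2}\binom{2n+2}{n+1}=2,\ 5,\ 14,\ 42,\dots\qquad(N=3,5,7,9,\dots).
\end{equation}

For several fields, suitable detunings give a transparent state other than the dark state if and only if there are two odd levels between which every field drives equally many odd- and even-numbered transitions. This condition says that two odd weights are proportional. If it fails, (\ref{lam}) forces all odd $\Delta_k$ to vanish, which is the dark state. If it holds, the profile $0,1,2,1,2,\dots,1,0$ admits nonzero $\Delta_k$ on those two levels.

Now take $N=5$. The five profiles $(h_1,\dots,h_5)$ give the following regimes.

a) $(1,0,1,0,1)$, with any fields: $\Delta_1=\Delta_3=\Delta_5=0$.

b) $(1,2,1,0,1)$, with $j_1=j_2$: $\Delta_2=\Delta_5=0$ and $g_2^2\Delta_1+g_1^2\Delta_3=0$.

c) $(1,2,1,2,1)$, with $j_1=j_2$ and $j_3=j_4$: $\Delta_2=\Delta_4=0$ and
\[
g_2^2g_4^2\Delta_1+g_1^2g_4^2\Delta_3+g_1^2g_3^2\Delta_5=0 .
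\]

d) $(1,0,1,2,1)$, with $j_3=j_4$: $\Delta_1=\Delta_4=0$ and $g_4^2\Delta_3+g_3^2\Delta_5=0$.

e) $(1,2,3,2,1)$, with $j_1=j_4$ and $j_2=j_3$: $\Delta_3=0$ and
\[
g_3^2\Delta_2+g_2^2\Delta_4=0,\qquad g_2^2g_4^2\Delta_1+g_1^2g_3^2\Delta_5=0 .
\]

Other distributions of the fields split the sum rules and give nothing new. Profiles b) and d) then reduce to a). Profile c) reduces to b) if only $j_1=j_2$, to d) if only $j_3=j_4$, and otherwise to a) or e). Profile e) reduces to a) or c).

Regimes a), b) and e) of \cite{G12} agree with ours for equal dipole moments, and its regime c) is the part $\Delta_3=0$ of ours. Its regime d) requires $\delta_2=-\delta_4$ in place of the printed $\delta_2=\delta_4$, for which $\det H=2\delta_2|\Omega_1\Omega_3|^2\ne0$. Its regime f) is in general not transparent as printed. It becomes our c) if $\delta_1=\delta_2$ is replaced by $\delta_1=\delta_3$ and $\Omega_3=\Omega_4$ is added.

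In longer chains the dipole moments need not cancel in pairs. Take $N=7$, $g_k=1$, $(j_k)=(1,2,2,1,1,2)$ and $(\Delta_k)=(\alpha,0,\beta,0,-\alpha,0,-\beta)$. With $r=I_1/I_2$, Eq.~(\ref{rec}) gives $y_8=0$ and
\[
\big(|\Omega_k|b_kb_{k+1}\big)=(\alpha,\ -\alpha,\ \alpha+r\beta,\ -\alpha-r\beta,\ r\beta,\ -r\beta).
\]
For each field three unequal contributions add up to zero.

\section{Propagation}

A constant quasienergy removes the polarization only in the adiabatic limit. Nonadiabatic corrections accumulate along the medium and may be amplified at the dressed resonances, so they require a separate estimate.

Measure fields and detunings in units of a typical frequency $\Omega_0$. Let $T$ be the pulse duration and $q=\max q_j$, and put
\[
\tau=t/T,\qquad z=qx/\Omega_0^2T,\qquad \varepsilon=1/\Omega_0T,\qquad \kappa_j=q_j/q .
\]
Collect the real and imaginary parts of the fields in a vector $u\in\mathbb R^{2m}$. For the atomic density matrix $\rho$, Eqs.~(\ref{MS}) become
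\begin{equation}\label{sc}
i\varepsilon\partial_\tau\rho=[H(u),\rho],\qquad \varepsilon\partial_zu=\mathrm{Tr}(\rho Y).
\end{equation}
Each component of $Y$ is a real multiple of one of the constant matrices $\partial H/\partial u_l$. A dressed state with $\partial\lambda/\partial u\neq0$ changes the fields already at $z\sim\varepsilon$.

Let $\lambda$ be a constant quasienergy and $\Pi(u)$ the projector on its state. We make two assumptions about the input $u_0(\tau)$.

(i) For some constant $u_-$ and some $\gamma>0$ and $0<\theta_0<\pi/2$, the function $u_0-u_-$ is analytic and $O(e^{\gamma\,\mathrm{Re}\,\tau})$ in the sector $|\arg(2-\tau)|<\theta_0$.

(ii) The quasienergy $\lambda$ is simple on the compact set $K=\{u_-\}\cup\{u_0(\tau):\tau\le1\}$.

Gaussian and hyperbolic-secant pulses on any constant background satisfy (i) wherever they are centred, so the time origin may be placed after the pulses. Condition (ii) holds in every regime of Section 2 if no field vanishes on $K$. Section 4 gives an example in which all fields start from zero.

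\begin{statement}
Under (i) and (ii) there are positive constants $\varepsilon_0$, $z_0$, $C$ with the following property. For every $\varepsilon\le\varepsilon_0$, Eqs.~(\ref{sc}) with $u(0,\tau)=u_0(\tau)$ and $\rho(z,-\infty)=\Pi(u_-)$ have a solution for $0\le z\le z_0$, $\tau\le0$, and
\begin{equation}\label{bound}
|u(z,\tau)-u_0(\tau)|\le Cz\,e^{\gamma\tau},\qquad \|\rho-\Pi(u)\|\le C\varepsilon\,e^{\gamma\tau}.
\end{equation}
It is the only solution with these data for which $e^{-\gamma\tau}|u-u_-|$ is bounded.
\end{statement}

Thus $\Omega_0T\gg1$ and $qx/\Omega_0^2T\ll1$ are sufficient for transparency. In the proof we solve the atomic equation along complex time paths on which the free oscillations decay, as in the complex WKB method \cite{Jo}. We then advance in $z$ by the abstract Cauchy--Kovalevskaya theorem. We set $\lambda=0$ and write a prime for $\partial_\tau$. The constants $C,c>0$ may change from line to line, but do not depend on $\varepsilon$ or on the parameter $r$ introduced below.

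\emph{The eigenvector.} Since $\det H(u)\equiv0$, there is a null vector $\chi(u)$ whose components are polynomials without a common factor. Every column of the adjugate of $H$ is a polynomial multiple of $\chi$. By (ii) the adjugate does not vanish on $K$, so neither does $\chi$. For any analytic function write $f^\sharp(w)=f(w^*)^\dagger$. Then $H\chi=0$ and $\chi^\sharp H=0$ for complex $u$, and differentiation gives
\begin{equation}\label{zero}
\chi^\sharp Y\chi=0 .
\end{equation}
Put $\ell=\chi^\sharp/(\chi^\sharp\chi)$ and $B=H+\chi\ell$. On $K$ the matrix $B=H+\Pi$ is Hermitian and invertible.

Choose $d_0$ so that, within complex distance $2d_0$ of $K$, both $\chi^\sharp\chi$ and the real parts of the eigenvalues of $B$ stay away from zero. The spectral projectors $P_\pm$ of $B$ for the right and left half-planes are analytic there. A perturbation moves the eigenvalues of a Hermitian matrix by at most its norm. Hence, at distance $d\le d_0$ from $K$, the eigenvalues of $B$ make angles of at most $C_1d$ with the real axis. Put $d_1=\min\{d_0,1/(4C_1)\}$.

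\emph{The time domain.} For a large constant $L$ and $0<r\le1$ define
\[
p(\sigma)=\tan(\theta_0/2)\min\{1,e^{-L(\sigma+L)}\},
\]
\[
W_r=\Big\{\sigma+iy:\ \sigma<r,\ |y|<\int_\sigma^rp\Big\}.
\]
For $\tau=\sigma+iy\in W_r$ let $\theta(\tau)=\arctan p(\sigma)$. As $p$ does not increase, $W_r$ contains all points $\tau-\zeta$ with $|\arg\zeta|\le\theta(\tau)$.

By (i) and Cauchy's inequality, $|u_0'|\le C_2e^{\gamma\sigma}$ in $W_1$, with $C_2$ independent of $L$. Treating $\sigma\ge-L$ and $\sigma<-L$ separately, we find
\[
|u_0(\tau)-u_0(\sigma)|\le C_2e^{\gamma\sigma}\int_\sigma^1p\le C_2\Big(\frac{e^\gamma}{L}+\frac{e^{-\gamma L}}{\gamma}\Big)p(\sigma).
\]
Fix $L$ so that the right-hand side is at most $d_1p(\sigma)/2$.

For functions analytic in $W_r$ we use the norms
\[
|f|_r=\sup_{W_r}e^{-\gamma\,\mathrm{Re}\,\tau}|f(\tau)|,\qquad \|f\|_r=|f|_r+|f'|_r .
\]
For $r_1<r$, the disc of radius $p(1)(r-r_1)/2$ about any point of $W_{r_1}$ lies in $W_r$. Therefore
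\begin{equation}\label{cauchy}
\|f\|_{r_1}\le C|f|_r/(r-r_1).
\end{equation}
We consider fields $u=u_0+v$ with $v$ real on the real axis and $\|v\|_r<\eta$, where $\eta=e^{-\gamma}d_1p(1)/2$. Then $u(\tau)$ is within $d_1p(\sigma)$ of $K$. So the eigenvalues of $B(u(\tau))$ make angles of at most $p(\sigma)/4\le\theta(\tau)/2$ with the real axis.

\emph{The atomic response.} Let $Q_\pm(\zeta,u)=e^{-i\zeta B(u)}P_\pm(u)$. Write $Q_\pm$ as a contour integral of $e^{-i\zeta\omega}(\omega-B)^{-1}$ around an annular sector with $|\arg(\pm\omega)|\le5\theta/8$. Because $\theta\ge\arctan p(1)>0$, the contour stays a fixed distance from the spectrum and from the origin. It follows that $Q_\pm$ and its first two $u$-derivatives are bounded by $Ce^{-c|\zeta|}$ for $3\theta/4\le\mp\arg\zeta\le\theta$. Define
\begin{equation}\label{G}
(Gf)(\tau)=-i\sum_\pm\int_0^{\infty e^{\mp i\theta(\tau)}}Q_\pm(\zeta,u(\tau))\,f(\tau-\varepsilon\zeta)\,d\zeta .
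\end{equation}
Define $R$ by the same formula with $-iQ_\pm$ replaced by $u'(\tau)\cdot\nabla_uQ_\pm$.

By Cauchy's theorem the rays can be turned slightly inwards and then held fixed while $\tau$ varies locally, so $Gf$ and $Rf$ are analytic. Since $\mathrm{Re}\,\zeta\ge0$, both operators have norm at most $C$ with respect to $|\cdot|_r$. For two fields they differ in norm by at most $C\|v_1-v_2\|_r$. Integration by parts in $\zeta$, with $P_++P_-=1$, gives
\begin{equation}\label{par}
(i\varepsilon\partial_\tau-B)Gf=f+\varepsilon Rf .
\end{equation}

Now consider the equation
\begin{equation}\label{fix}
f=-i\partial_\tau\chi(u)-\varepsilon Rf+\varepsilon(\ell Gf)\,Gf .
\end{equation}
Its first term is bounded in $|\cdot|_r$ and is a Lipschitz function of $v$ with respect to $\|\cdot\|_r$. For $\varepsilon\le\varepsilon_0$ the right-hand side is therefore a contraction of a fixed ball. The solution obeys $|f|_r\le C$ and $|f_1-f_2|_r\le C\|v_1-v_2\|_r$. Put $w=\varepsilon Gf$ and $\psi=\chi+w$. Equations (\ref{par}) and (\ref{fix}) give
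\begin{equation}\label{psi}
i\varepsilon\psi'=H\psi+(\ell w)\psi .
\end{equation}
The scalar $\ell w$ affects only the norm and phase of $\psi$. For real $\tau$, the matrix $\rho=\psi\psi^\dagger/\psi^\dagger\psi$ thus solves the atomic equation exactly and satisfies the second bound in (\ref{bound}).

\emph{The field equation.} It takes the form $\partial_zv=F[v]$, where by (\ref{zero})
\[
F[v]=\frac{\psi^\sharp Y\psi}{\varepsilon\,\psi^\sharp\psi}
=\frac{\chi^\sharp YGf+(Gf)^\sharp Y\chi+\varepsilon(Gf)^\sharp YGf}{\psi^\sharp\psi}.
\]
Transparency has removed the factor $1/\varepsilon$. For small $\varepsilon_0$ the denominator stays away from zero, so $|F[v]|_r\le C$ and $|F[v_1]-F[v_2]|_r\le C\|v_1-v_2\|_r$. The function $F[v]$ is real on the real axis. It commutes with restriction to a smaller $W_r$, because (\ref{G}) does. By (\ref{cauchy}),
\begin{equation}\label{CK}
\|F[v_1]-F[v_2]\|_{r_1}\le\frac{C\|v_1-v_2\|_r}{r-r_1},\qquad \|F[0]\|_r\le\frac{C}{1-r}.
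\end{equation}

The Nirenberg--Nishida theorem \cite{Ni} states the following. If (\ref{CK}) holds on the balls $\|v\|_r<\eta$ of a scale of Banach spaces, then $\partial_zv=F[v]$, $v(0)=0$ has a solution with $\|v(z)\|_r<\eta$ for $z<A(1-r)$, where $A>0$ depends only on $C$ and $\eta$. Take $r=1/2$ and $z_0=A/4$. Integrating $|F|_{1/2}\le C$ over $z$ gives the first bound in (\ref{bound}).

For two solutions, unitarity gives $\|\rho_1-\rho_2\|\le C\varepsilon^{-1}\int_{-\infty}^\tau|u_1-u_2|$. Hence $D(z)=\sup_{\tau\le0}e^{-\gamma\tau}|u_1-u_2|$ obeys $D(z)\le C\varepsilon^{-2}\int_0^zD$, and so $D=0$. This proves Statement 2. The chain structure was not used, so the statement holds for any level diagram with a constant simple quasienergy.

For chains we can also identify the leading distortion. Introduce the number of photons absorbed from the field $j$,
\[
\hat\nu_j=\sum_k\Big(\sum_{l<k,\ j_l=j}s_l\Big)|k\rangle\langle k| .
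\]
The normalized transparent state is $\Psi=\exp(i\sum_j\varphi_j\hat\nu_j)\,b(I)$ with real $b$. Let $\nu_j(I)=b^T\hat\nu_jb$. The exact solution of Statement 2 then satisfies
\begin{equation}\label{red}
\frac{\partial I_j}{\partial z}=-\kappa_j\frac{\partial\nu_j}{\partial\tau}+O(\varepsilon),\qquad
\frac{\partial\varphi_j}{\partial z}=-\kappa_j\sum_l\frac{\partial\nu_l}{\partial I_j}\frac{\partial\varphi_l}{\partial\tau}+O(\varepsilon),
\end{equation}
the second equation holding where the fields are bounded away from zero.

Indeed, $\partial H/\partial\varphi_j=i[\hat\nu_j,H]$ gives the exact balance $\partial_zI_j=-\kappa_j\partial_\tau\langle\hat\nu_j\rangle$. Both $w$ and, by (\ref{cauchy}), $w'$ are $O(\varepsilon)$ in $W_{1/4}$, which yields the first equation. For the second, let $S$ be the inverse of $H$ on the complement of $\Psi$, with $S\Psi=0$. Applying $S$ to (\ref{psi}) shows that $\psi$ is proportional to $\Psi+i\varepsilon S\Psi'+O(\varepsilon^2)$. Since $S(\partial H/\partial I_j)\Psi=-\partial\Psi/\partial I_j$, we obtain
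\[
\langle\partial H/\partial I_j\rangle=2\varepsilon\,\mathrm{Im}\langle\partial\Psi/\partial I_j|\Psi'\rangle+O(\varepsilon^2)
=\varepsilon\sum_l\varphi_l'\,\partial\nu_l/\partial I_j+O(\varepsilon^2).
\]
It remains to insert this in $\varepsilon\partial_z\varphi_j=-\kappa_j\langle\partial H/\partial I_j\rangle$.

Equations (\ref{red}) are the first-order equations used in \cite{G12,GHE}, now for any transparent chain and with a controlled remainder. As $\|v\|_{1/4}\le Cz$, they imply
\begin{equation}\label{sharp}
I_j(z,\tau)-I_j(0,\tau)=-\kappa_jz\,\partial_\tau\nu_j\big(I(0,\tau)\big)+O(z^2+\varepsilon z).
\end{equation}
The order $z$ in (\ref{bound}) therefore cannot be improved if some $\nu_j$ varies during the input pulse.

\section{Transparency of an M-system prepared in its central level}

Consider regime e) with $g_k=1$ and $(s_k)=(1,-1,1,-1)$. The field $E_1$ drives the outer transitions and $E_2$ the inner ones, and $(\Delta_k)=(-\alpha,-\beta,0,\beta,\alpha)$. Equation (\ref{rec}) gives
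\begin{equation}
b=Z^{-1/2}\big(\sqrt{I_1I_2},\ -\alpha\sqrt{I_2},\ \alpha\beta-I_1,\ \alpha\sqrt{I_2},\ \sqrt{I_1I_2}\big),
\end{equation}
where $Z=(\alpha\beta-I_1)^2+2I_2(\alpha^2+I_1)$. For real fields the adjugate of $H-\lambda$ is proportional to $bb^T$, and its $(1,5)$ element is $I_1I_2$. It therefore equals $Zbb^T$, so $Z$ is the product of the other four eigenvalues of $H-\lambda$.

For $\alpha\beta<0$ we have $Z\ge\alpha^2\beta^2$, and (ii) holds at all intensities, including zero. Statement 2 then applies to atoms prepared in the lower level $|3\rangle$ and to Gaussian pulses of any amplitudes, sent in either order. The distortion is given by (\ref{sharp}) with
\[
\nu_1=1-2I_1I_2/Z,\qquad \nu_2=-(\alpha\beta-I_1)^2/Z .
\]
For the ladder with the same parameters (all $s_k=1$) one finds instead $\nu_1=\nu_2=1$, and the leading distortion vanishes. We now show that this ladder produces no distortion at all.

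\section{Exact transparency of mirror chains}

We call a medium \emph{exactly transparent} if the polarization in (\ref{MS}) vanishes for all pulses, however short or strong. Every input is then transmitted unchanged over any length. Two adjacent transitions form a \emph{degenerate two-photon resonance} if $j_k=j_{k+1}$, $s_k=-s_{k+1}$ and $\delta_{k-1}=\delta_{k+1}$.

\begin{statement}
Let the atoms be prepared in a bare level $k_0$, and put $\lambda=\delta_{k_0-1}$. The medium is exactly transparent if $N=2k_0-1$ and, for all $k$,
\begin{equation}\label{mirror}
\Delta_{N+1-k}=-\Delta_k,\quad g_{N-k}=g_k,\quad j_{N-k}=j_k,\quad s_{N-k}=s_k .
\end{equation}
For chains without degenerate two-photon resonances these conditions are also necessary.
\end{statement}

Sufficiency extends a property of the spin chains of \cite{CS}, in which a state of zero spin projection keeps zero mean spin under any rotation. Define the antiunitary operator $(J\psi)_k=(-1)^{k-k_0}\psi^*_{N+1-k}$. By (\ref{mirror}) we have $\Omega_{N-k}=\Omega_k$, and substitution in (\ref{H}) gives $J(H-\lambda)=-(H-\lambda)J$ for all fields. Hence $J$ commutes with the evolution generated by $H-\lambda$, and the initial equality $J\psi=\psi$ persists. The Hermitian matrices $Y$ also anticommute with $J$, so $\langle Y\rangle=-\langle Y\rangle=0$.

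For necessity, label each step $k\to k\pm1$ by a letter $a=(j,s,\omega)$. Here $j$ is its field, $s=\pm1$ is the change of $\hat\nu_j$, and $\omega$ is the change of detuning. The reverse step has the letter $\bar a=(j,-s,-\omega)\ne a$. Let $X_a$ be the sum of the operators $g\,|k\pm1\rangle\langle k|$ over all steps with letter $a$, where $g$ is the dipole moment of the step. In the interaction picture $X_a$ is multiplied by $e^{i\omega t}$ and, according to $s$, by $E_j$ or $E_j^*$.

Expand the polarization in powers of the fields. The fields are arbitrary complex functions, and different exponentials are linearly independent. Exact transparency therefore means that
\begin{equation}\label{comm}
\langle k_0|[X_{a_1},[X_{a_2},\dots,[X_{a_{l-1}},X_{a_l}]\dots]]|k_0\rangle=0
\end{equation}
for all sequences of letters. The mean value of a product of the $X_a$ is a sum over closed walks that start at $k_0$.

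For a word $V$, let $\{V\}$ be the functional that takes the coefficient of $V$ in a polynomial in noncommuting letters. Call a combination of such functionals \emph{null} if it vanishes on all nested commutators. We need two standard facts about Lie polynomials \cite{Re}.
\begin{itemize}
\item If $V$ has even length and $\tilde V$ is its reversal, then $\{V\}+\{\tilde V\}$ is null. This holds because reversal multiplies a commutator of length $l$ by $(-1)^{l-1}$.
\item Suppose that all words in a null combination end with $a$ and none begins with it, or vice versa. Then deleting that letter leaves a null combination. To see this, evaluate the combination on $[a,P]$ for any nested commutator $P$.
\end{itemize}

Assume that the two arms of the chain are mirror images, in the sense of (\ref{mirror}), up to distance $d-1$ from $k_0$. This is trivially so for $d=1$. Suppose that one arm reaches distance $d$, with outward letters $a_1,\dots,a_d$ and last dipole moment $g>0$. The other arm has outward letters $\bar a_1,\dots,\bar a_{d-1},\bar b$ and last dipole moment $g'$, where $g'=0$ if that step is absent.

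The closed walks of length $2d$ that stay within distance $d-1$ give a null contribution, by sufficiency applied to the truncated chain. The only other walks go straight out to distance $d$ and back. Reverse the word of the second of these walks and cancel the common dipole moments. Equation (\ref{comm}) then shows that
\[
g^2\{\bar a_1\cdots\bar a_{d-1}\,\bar a_da_d\,a_{d-1}\cdots a_1\}
-g'^2\{\bar a_1\cdots\bar a_{d-1}\,\bar b\,b\,a_{d-1}\cdots a_1\}
\]
is null.

The absence of degenerate two-photon resonances gives $a_{k+1}\ne\bar a_k$ and $b\ne\bar a_{d-1}$. We may therefore delete in turn $a_1$ on the right, $\bar a_1$ on the left, $a_2$ on the right, and so on. This leaves the null combination $g^2\{\bar a_da_d\}-g'^2\{\bar bb\}$. Its value on $[\bar a_d,a_d]$ is $g^2-g'^2$ if $b=a_d$, and at least $g^2$ otherwise. Hence $b=a_d$ and $g'=g$, so the arms are mirror images up to distance $d$. Induction completes the proof.

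\section{Conclusion}

Adiabatic transparency of a chain is equivalent to the linear sum rules (\ref{rule}), for any number of levels, any dipole moments and any degeneracy of the pumping. The transparent state is unique and follows from a recurrence. For analytic pulses and a simple quasienergy, the inequalities $\Omega_0T\gg1$ and $qx/\Omega_0^2T\ll1$ guarantee transparency in the full Maxwell--Schr\"odinger equations. This length scale is sharp whenever the mean number of absorbed photons varies. The mirror chains (\ref{mirror}) need neither inequality.

We have not determined the best value of $z_0$. Statement 2 does not cover pulse sequences for which the gap closes in the distant past, such as STIRAP with all fields initially off. The necessity of (\ref{mirror}) remains open in the presence of degenerate two-photon resonances. Relaxation and quantum noise, which will limit the transparency of a real medium, lie outside the model.

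\begin{thebibliography}{99}
\bibitem{FIM} M. Fleischhauer, A. Imamoglu, J.P. Marangos, Rev. Mod. Phys. 77 (2005) 633.
\bibitem{SBOR} B.W. Shore, K. Bergmann, J. Oreg, S. Rosenwaks, Phys. Rev. A 44 (1991) 7442.
\bibitem{G12} G. Grigoryan, V. Chaltykyan, E. Gazazyan, A. Hovhannisyan, O. Tikhova, Adiabatic transparency of multilevel atomic media for short high-intensity pulses, arXiv:1209.0552.
\bibitem{G15} G. Grigoryan, V. Chaltykyan, E. Gazazyan, O. Tikhova, V. Paturyan, Phys. Rev. A 91 (2015) 023802.
\bibitem{GHE} R. Grobe, F.T. Hioe, J.H. Eberly, Phys. Rev. Lett. 73 (1994) 3183.
\bibitem{FM} M. Fleischhauer, A.S. Manka, Phys. Rev. A 54 (1996) 794.
\bibitem{LD} U. Leonhardt, L.C. D\'avila Romero, Slow light, superadiabaticity and shape-preserving pulses, arXiv:quant-ph/0506147.
\bibitem{Sh} B. Shapiro, Reducibility of spectral curves of finite Jacobi pencils, arXiv:2605.14817.
\bibitem{Fa} M. Faust, Reducibility and diagonal equality strata for finite Jacobi pencils, arXiv:2609.28490, Section 4.
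\bibitem{St} R.P. Stanley, Catalan Numbers, Cambridge University Press, 2015.
\bibitem{Jo} A. Joye, Exponential asymptotics in a singular limit for $n$-level scattering systems, arXiv:quant-ph/9508013.
\bibitem{Ni} T. Nishida, A note on a theorem of Nirenberg, J. Differential Geom. 12 (1977) 629.
\bibitem{CS} R.J. Cook, B.W. Shore, Phys. Rev. A 20 (1979) 539.
\bibitem{Re} C. Reutenauer, Free Lie Algebras, Oxford University Press, 1993.
\end{thebibliography}

\end{document}
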